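\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\Ve}{\mathcal V_\eps}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Kk}{\mathsf K}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

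\title{\bfseries The Muskat problem as a Darcy limit of two-fluid\\ Navier--Stokes flow in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we derive the two-phase Muskat problem from the three-dimensional Navier--Stokes equations for two immiscible incompressible fluids in a rigid porous medium. The fluids have different densities and equal viscosities, and there is no surface tension or diffusion. They adhere to a lattice of balls of radius $\eps^\alpha$ and spacing $\eps$, where $9/4\le\alpha<3$. Every finite-energy weak solution converges to the stable Muskat solution for as long as the latter is a smooth graph. No smallness is required of the slope, the density ratio or the time interval. With $\sigma^2=\eps^{3-\alpha}/6\pi$, the density converges in $L^1$ at rate $\sigma$ and the velocity in $L^2$ at rate $\sigma^{1/2}$. Both rates are sharp, and the first correction to the interface is driven by its mean curvature. The proof rests on a weak--strong stability estimate that is uniform in $\sigma$. Its main ingredient is a modulated energy in which the thin shear layer along the interface cancels the destabilizing effect of tangential gravity at short distances.
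\end{abstract}

\section{Introduction}

Darcy's law is the effective equation for slow viscous flow through a fine rigid skeleton. Tartar \cite{Tartar} obtained it from the Stokes system when the holes are comparable to their spacing $\eps$. Allaire \cite{Allaire} treated holes of size $\eps^\alpha$ with $1<\alpha<3$. Quantitative versions in this dilute regime can be found in \cite{HLO}.

When the density is transported by the flow, the expected limit is the incompressible porous media equation. Basari\'c, Oschmann and Pan \cite{BOP} justified this limit by a relative-energy method. Pan and Wang \cite{PW} added a temperature-dependent viscosity and thermal feedback. Both arguments require a Lipschitz limit density, and their constants depend on $\|\nabla\rho\|_{L^\infty}$. They therefore exclude the classical use of the model, in which two homogeneous fluids are separated by a sharp interface. This is the problem of Muskat \cite{Muskat}. Its analysis is well developed, see \cite{CG,NP} and the references there, but its derivation from the flow in the pores has, to our knowledge, remained formal. Meirmanov \cite{Meirmanov} homogenized two-fluid flow in an elastic skeleton and obtained a different, viscoelastic model. For a rigid skeleton, Galtsev and Meirmanov \cite{GM} discuss the formal limit and observe a mixing region numerically when the heavy fluid lies on top. Homogenization results for phase-field models, such as \cite{BM}, keep an interface of positive width.

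There are three obstacles, even when the heavy fluid lies below. First, the no-slip condition pins the interface to every hole that it meets, so the microscopic interface does not stay close to the Muskat graph. Second, the limit equation has no weak--strong uniqueness principle. In two dimensions, stable but inclined interfaces generate infinitely many mixing solutions \cite{CCF,FS}. Weak compactness alone thus cannot be expected to identify the limit. Third, the Muskat velocity jumps across the interface. In the perforated domain the jump is spread over the screening length $\sigma\to0$, and a direct Gronwall argument loses a factor $e^{Ct/\sigma}$.

We overcome these obstacles for $9/4\le\alpha<3$. We construct an interface that solves the intermediate Brinkman problem up to $O(\sigma^4)$, and we measure the misplaced fluid by its first moment $E$ with respect to this interface. The normal component of gravity dissipates $E$. The tangential component produces a term with no sign, which can be estimated directly only if $E\lesssim\sigma^8$. This is smaller than our bound for the effect of inertia. The key observation is that the short-range part of this term is a time derivative, because of the shear of size $1/\sigma$ along the interface. A quadratic correction of $E$ removes it and raises the stability threshold to $\sigma^{13/2}$. The errors due to inertia and to the holes lie below this threshold.

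Several general ideas come from earlier work. Distance-weighted volume errors are used in \cite{FH} for interfaces with surface tension. Combining a high-order approximate solution with a stability estimate that has a polynomially small threshold is standard in sharp-interface limits \cite{ABC}. Corrections of an energy go back to normal forms \cite{Shatah,HITW}, and the exploitation of shear is familiar from the stability theory of Couette flow \cite{BedM}. The comparison with an exact Stokes lifting is taken from \cite{PW}. The replacement of holes by uniform surface forces is used in \cite{HJ}.

\subsection{Problem formulation}

Let $\OO=\T\times\R$ with $\T=\R^2/\mathbb Z^2$. We write $x=(x',x_3)$ and denote by $|x|$ the distance to the origin in $\OO$. For $\eps^{-1}\in\mathbb N$, let $x_k=\eps k$ run over the lattice $\eps\mathbb Z^3$ in $\OO$, and let $Q_k$ be the cube of side $\eps$ centered at $x_k$. Set
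\[
 a=\eps^\alpha,\qquad B_k=B(x_k,a),\qquad
 \Omega_\eps=\OO\setminus\bigcup_k\overline{B_k},
\]
\[
 \sigma^2=\frac{\eps^3}{6\pi a},\qquad \tau=\frac a\eps,\qquad L=\log\frac1\eps .
\]
The factor $6\pi$ normalizes the Stokes resistance of a ball. Throughout, $9/4\le\alpha<3$ and $\eps$ is small. Then
\begin{equation}\label{eq:scales}
 \eps^2=6\pi\tau\sigma^2,\qquad \eps\le C\sigma^{8/3},\qquad
 \tau\le C\sigma^{10/3},\qquad L\le C\log(1/\sigma).
\end{equation}

The two densities are $0<\rho_*<\rho^*$. If $\chi_\eps$ is the volume fraction of the heavy fluid, then $\rho_\eps=\rho_*+(\rho^*-\rho_*)\chi_\eps$. The microscopic system is
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
 &\partial_t\rho_\eps+\Div(\rho_\eps u_\eps)=0,\qquad \Div u_\eps=0,\\
 &\sigma^4\bigl[\partial_t(\rho_\eps u_\eps)+\Div(\rho_\eps u_\eps\otimes u_\eps)\bigr]
   -\sigma^2\Delta u_\eps+\nabla p_\eps=-\mathrm g\rho_\eps e_3
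\end{aligned}
\right.
\end{equation}
in $(0,T)\times\Omega_\eps$, with $u_\eps=0$ on $\partial\Omega_\eps$. This is the scaling of \cite{BOP,PW}. It comes from the Navier--Stokes system with fixed viscosity and gravity by measuring velocity in units of $\sigma^2$ and time in units of $\sigma^{-2}$. After a constant rescaling of time, velocity and density, we may assume $\mathrm g(\rho^*-\rho_*)=1$.

For a function $h$ on $\T$, put
\[
 \chi[h]=\mathbf 1_{\{x_3<h(x')\}},\qquad F[h]=-(\chi[h]-\chi[0])e_3 .
\]
Up to a hydrostatic gradient, the force in \eqref{eq:NS} equals $F_\eps=-(\chi_\eps-\chi[0])e_3$. The stable Muskat problem asks for a graph $h_0(t,x')$ and a velocity $u(t)\in L^2(\OO)$ such that
\begin{equation}\label{eq:Muskat}
 \partial_t\rho+\Div(\rho u)=0,\qquad u+\nabla p=-\mathrm g\rho e_3,\qquad \Div u=0,
\end{equation}
where $\rho=\rho_*+(\rho^*-\rho_*)\chi[h_0]$. Equivalently, $u=\mathbb PF[h_0]$, with $\mathbb P$ the Leray projection, and
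\begin{equation}\label{eq:contour}
 \partial_th_0=\M_0(h_0),\qquad
 \M_0(h)=\Div\int_{\T}G_0\bigl(x'-y',h(x')-h(y')\bigr)\nabla h(y')\dd y' .
\end{equation}
Here $G_0$ is the even fundamental solution of $-\Delta$ on $\OO$. Every smooth initial graph generates a smooth solution on some time interval \cite{CG,NP}.

\subsection{Weak solutions}

Velocities are extended by zero to the holes. We use the convention $(\nabla\phi)_{ij}=\partial_j\phi_i$ and write $\ip\cdot\cdot$ and $\|\cdot\|_p$ for the $L^2$ pairing and the $L^p$ norm on $\OO$. Let $\V$ be the space of solenoidal fields in $H^1(\OO;\R^3)$, and let $\Ve$ be the subspace of fields that vanish on the holes.

\begin{definition}[Finite-energy weak solution]\label{def:weak}
A pair $(\chi_\eps,u_\eps)$ on $(0,T)\times\OO$ is a finite-energy weak solution with data $(\chi_\eps^0,u_\eps^0)$ if
\[
 0\le\chi_\eps\le1,\qquad F_\eps\in C([0,T];L^1(\OO)),\qquad
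 u_\eps\in L^\infty(0,T;L^2)\cap L^2(0,T;\Ve),
\]
and the following conditions hold. The equation $\partial_t\chi_\eps+\Div(\chi_\eps u_\eps)=0$ is satisfied in distributions on $\OO$, with $\chi_\eps(0)=\chi^0_\eps$. The momentum equation with initial momentum $\rho_\eps^0u_\eps^0$ is satisfied against solenoidal test fields in $C_c^\infty([0,T)\times\Omega_\eps)$. For almost every $t$,
\begin{equation}\label{eq:energy}
 \frac{\sigma^4}2\int\rho_\eps|u_\eps|^2(t)+\sigma^2\int_0^t\|\nabla u_\eps\|_2^2
 \le\frac{\sigma^4}2\int\rho_\eps^0|u_\eps^0|^2+\int_0^t\ip{F_\eps}{u_\eps}.
\end{equation}
\end{definition}

The values of $\chi_\eps$ in the holes are constant in time and play no physical role. If $\chi_\eps^0$ takes only the values $0$ and $1$, so does $\chi_\eps$, and \eqref{eq:NS} is the sharp-interface two-fluid problem. For the data considered below, global weak solutions are obtained from the construction of Lions \cite[Theorem~2.1]{Lions} in the slabs $|x_3|<R$, by letting $R\to\infty$. The work term passes to the limit because the potential energy $\int|x_3||F_\eps|$ stays bounded.

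\subsection{Main results}

Fix $T>0$ and a solution $h_0\in C^\infty([0,T]\times\T)$ of \eqref{eq:contour}. We assume that, for some $A>0$,
\begin{equation}\label{eq:data}
 \begin{gathered}
 \mathcal D_\eps^0:=\int_\OO\bigl|\chi_\eps^0-\chi[h_0(0)]\bigr|\,|x_3-h_0(0,x')|\dd x\le A\sigma^7,\\
 u_\eps^0\in\Ve,\qquad \sigma\|\nabla u_\eps^0\|_2\le A .
 \end{gathered}
\end{equation}
The basic example is $\chi_\eps^0=\chi[h_0(0)]$ and $u_\eps^0=0$, that is, two fluids released from rest. All constants, including those implied by $\lesssim$ and $O(\cdot)$, depend only on $\alpha,\rho_*,\rho^*,A,T$ and $h_0$.

\begin{theorem}[The Muskat limit]\label{thm:main}
Let $9/4\le\alpha<3$ and assume \eqref{eq:data}. There are $\eps_1>0$ and $C$ such that, for $\eps<\eps_1$, every finite-energy weak solution satisfies
\[
 \sup_{0\le t\le T}\|\rho_\eps(t)-\rho(t)\|_{L^1(\OO)}\le C\sigma,\qquad
 \|u_\eps-u\|_{L^2((0,T)\times\OO)}\le C\sigma^{1/2},
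\]
where $(\rho,u)$ is the solution of \eqref{eq:Muskat} with interface $h_0$.
\end{theorem}

The theorem follows from a more precise comparison. Let $K=(1-\sigma^2\Delta)^{-1}\mathbb P$ be the solution operator of the Brinkman equation on $\OO$. Let $\mathcal L=\mathcal L(t)$ be the linearization of $\M_0$ at $h_0(t)$.

\begin{theorem}[Stability of the corrected interface]\label{thm:stability}
There are $h_1,h_2,h_3\in C^\infty([0,T]\times\T)$, independent of $\eps$ and vanishing at $t=0$, with
\begin{equation}\label{eq:h1}
 \partial_th_1=\mathcal Lh_1-\frac12\Div\frac{\nabla h_0}{\sqrt{1+|\nabla h_0|^2}},
\end{equation}
such that the following holds for $h=h_0+\sigma h_1+\sigma^2h_2+\sigma^3h_3$. Under the hypotheses of Theorem~\ref{thm:main},
\begin{equation}\label{eq:stability}
 \sup_{0\le t\le T}\int_\OO\bigl|\chi_\eps-\chi[h]\bigr|\,|x_3-h|\dd x
 \le C\bigl(\mathcal D_\eps^0+(\sigma^7+\tau^2)L^3\bigr),
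\end{equation}
and
\begin{equation}\label{eq:fine}
 \sup_{0\le t\le T}\|\chi_\eps-\chi[h]\|_1\le C\sigma^{13/4},\qquad
 \|u_\eps-KF[h]\|_{L^2((0,T)\times\OO)}\le C\sigma^{3/2}.
\end{equation}
\end{theorem}

\begin{corollary}[Sharpness of the rates]\label{cor:sharp}
Under the same hypotheses, uniformly on $[0,T]$,
\[
 \|\rho_\eps(t)-\rho(t)\|_1=(\rho^*-\rho_*)\,\sigma\,\|h_1(t)\|_{L^1(\T)}+O(\sigma^2).
\]
If $h_0(0)$ is not constant, both estimates in Theorem~\ref{thm:main} have matching lower bounds for small $\eps$.
\end{corollary}

\begin{corollary}[Convergence for all times]\label{cor:global}
Suppose that $h_0$ is smooth on $[0,\infty)\times\T$ and that $\|h_0(t)\|_{L^2(\T)}\to0$ as $t\to\infty$. Then global finite-energy weak solutions with data \eqref{eq:data} satisfy $\sup_{t\ge0}\|\rho_\eps(t)-\rho(t)\|_1\to0$ as $\eps\to0$.
\end{corollary}

Small mean-zero data depending on one variable give examples of such global solutions \cite{Matioc}.

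\begin{remark}[Scope]
The bound on $\alpha$ ensures that the error $\tau^2L^3$ caused by the holes lies below the stability threshold $\sigma^{13/2}$. We do not claim that it is optimal. The range $1\le\alpha<9/4$, unequal viscosities, and the thermal coupling of \cite{PW} are not treated here.
\end{remark}

Section~\ref{sec:prelim} collects the kernel estimates. The corrected interface is constructed in Section~\ref{sec:interface}. Section~\ref{sec:lift} compares the microscopic velocity with a Brinkman velocity. The modulated energy and the proofs of the main results are in Section~\ref{sec:hom}.

\section{Preliminaries and kernel estimates}\label{sec:prelim}

We use the norms
\[
 \|f\|_\sigma^2=\|f\|_2^2+\sigma^2\|\nabla f\|_2^2,\qquad
 \|f\|_{2,\infty}=\Bigl\|\sup_{x_3}|f(\cdot,x_3)|\Bigr\|_{L^2(\T)} .
\]
The second norm controls the $L^2(\T)$ norm of the trace on every graph. The inequality $\|f\|_{2,\infty}^2\le2\|f\|_2\|\partial_3f\|_2$ and Sobolev embedding give
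\begin{equation}\label{eq:emb}
 \sigma^{1/2}\|f\|_{2,\infty}+\sigma^{3/4}\|f\|_4+\sigma\|f\|_6\lesssim\|f\|_\sigma .
\end{equation}
The perforated Poincar\'e inequality \cite[Part II, Lemma~3.4.1]{Allaire}, which is proved cell by cell, reads
\begin{equation}\label{eq:poincare}
 \|\phi\|_\sigma\lesssim\sigma\|\nabla\phi\|_2\qquad(\phi\in\Ve).
\end{equation}

\subsection{The Brinkman kernel}

The field $KF\in\V$ represents $F$ on $\V$ in the inner product of $\|\cdot\|_\sigma$. Hence, for $\phi\in\V$,
\begin{equation}\label{eq:K}
 \begin{gathered}
 \ip F{KF}=\|KF\|_\sigma^2,\qquad |\ip F\phi|\le\|KF\|_\sigma\|\phi\|_\sigma,\\
 \|KF\|_\sigma+\sigma^2\|\nabla^2KF\|_2\lesssim\|F\|_2 .
 \end{gathered}
\end{equation}
Let $Y(\xi)=e^{-|\xi|/\sigma}/(4\pi|\xi|)$ on $\R^3$, let $Y^{\rm per}$ be its horizontal periodization, and put $G_\sigma=G_0-Y^{\rm per}$. Then $K$ is convolution with the even symmetric matrix
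\[
 \Kk=-(\Delta G_\sigma)I+\nabla^2G_\sigma=\sigma^{-2}Y^{\rm per}I+\nabla^2G_\sigma .
\]
For $|\xi|\le1/4$, the function $G_\sigma$ differs from
\[
 g(|\xi|)=\frac{1-e^{-|\xi|/\sigma}}{4\pi|\xi|}
\]
by a function whose derivatives are bounded uniformly in $\sigma$. Moreover, $\nabla^2G_0$ and its derivatives are $O(e^{-2\pi|\xi_3|})$ for $|\xi_3|\ge1$. Expanding $g$ at the origin, we find for $j\ge0$
\begin{equation}\label{eq:kernel}
 |\nabla^j\Kk(\xi)|\lesssim|\xi|^{-1-j}(\sigma+|\xi|)^{-2}e^{-|\xi|} .
\end{equation}
With the Stokeslet $\Phi(\xi)=(8\pi)^{-1}(|\xi|^{-1}I+|\xi|^{-3}\xi\otimes\xi)$, the same expansion gives
\begin{equation}\label{eq:stokeslet}
 |\Kk-\sigma^{-2}\Phi|+\sigma|\nabla(\Kk-\sigma^{-2}\Phi)|\lesssim\sigma^{-3}\qquad(|\xi|\le\sigma).
\end{equation}

Fix a smooth nonincreasing cutoff $\kappa$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set
\[
 H(\xi)=\kappa(4|\xi|)\frac{g'(|\xi|)}{|\xi|},\qquad
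 \mathsf k=H+\kappa(4|\xi|)\sigma^{-2}Y .
\]
Both functions are even. The formula for the Hessian of a radial function yields
\begin{equation}\label{eq:split}
 \Kk=\mathsf k\,I+\xi\otimes\nabla H+O(1),\qquad
 |\mathsf k|+|\xi|^j|\nabla^jH|\lesssim|\xi|^{-1}(\sigma+|\xi|)^{-2}.
\end{equation}

\subsection{Densities concentrated near a graph}

Let $h$ range over a bounded subset of $C^\infty(\T)$, and let $\Gamma$ be its graph. Define
\begin{equation}\label{eq:frame}
 \varphi=x_3-h(x'),\qquad N=\nabla\varphi,\qquad n=\frac N{|N|},\qquad b=e_3-n_3n .
\end{equation}
These vector fields depend only on $x'$. We have $n_3=1/|N|$ and $b\cdot N=0$, so $b$ is the tangential part of $e_3$. Let $\theta$ be a function with $|\theta|\le1$ and $\theta\varphi\ge0$, and set
\begin{equation}\label{eq:ED}
 E=\int_\OO\theta\varphi\dd x<\infty,\qquad D=\|K(\theta n)\|_\sigma^2 .
\end{equation}
In double integrals we write $\xi=x-y$ and abbreviate $\theta(x)\theta(y)\dd x\dd y$ to $\theta\theta$.

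\begin{lemma}[Layer estimates]\label{lem:layer}
We have $\|\theta\|_1\le2E^{1/2}$ and $\int|\theta f|\le2E^{1/2}\|f\|_{2,\infty}$. If $|k(\xi)|\le k_0(\xi')$, then
\begin{equation}\label{eq:young}
 \bigl\||k|*|\theta|\bigr\|_{2,\infty}\le2\|k_0\|_{L^1(\T)}E^{1/2},\qquad
 \iint|k(\xi)|\,|\theta\theta|\le4\|k_0\|_{L^1(\T)}E .
\end{equation}
Moreover,
\begin{equation}\label{eq:riesz}
 \sup_x\int\frac{|\theta(y)|}{|x-y|^2}\dd y\lesssim E^{1/4},\qquad
 \sup_x\int\frac{|\theta(y)|}{|x-y|}\dd y\lesssim E^{3/8}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m(x')=\int|\theta|\dd x_3$ and $\mu(x')=\int\theta\varphi\dd x_3$. For given $m$, the moment $\mu$ is smallest when $|\theta|$ is the indicator of $\{|\varphi|<m/2\}$. Thus
\begin{equation}\label{eq:bathtub}
 m^2\le4\mu,\qquad \|m\|_{L^2(\T)}\le2E^{1/2}.
\end{equation}
The first assertions and \eqref{eq:young} follow from the Cauchy--Schwarz and Young inequalities on $\T$. For $R>0$, the first integral in \eqref{eq:riesz} is at most
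\[
 CR+\int_{\T}m(y')\max\{|x'-y'|,R\}^{-2}\dd y'\lesssim R+R^{-1}E^{1/2}.
\]
Take $R=E^{1/4}$. The second bound follows from the first and the Cauchy--Schwarz inequality.
\end{proof}

Freezing a coefficient in a kernel of size $|\xi|^{-3}$ would cost $E\log(1/\sigma)$, which Gronwall's lemma cannot absorb. Symmetry removes the logarithm.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $k$ be even with $|k(\xi)|\lesssim|\xi|^{-3}$. Let $P(x,y)$ be bounded, bounded in $C^2$ on $\{|x-y|\le1/4\}$, and zero on the diagonal. Then
\[
 \iint P(x,y)k(\xi)\,\theta\theta=O(E).
\]
Consequently, for $c=c(x')$ in a bounded subset of $C^2(\T)$,
\begin{equation}\label{eq:weight}
 \|K(c\,\theta n)\|_\sigma^2\lesssim D+E .
\end{equation}
\end{lemma}

\begin{proof}
We may replace $P$ by $\frac12(P(x,y)+P(y,x))$. Taylor's formula at the midpoint shows that this is $O(|\xi|^2)$. Now apply \eqref{eq:young} with $k_0=C|\xi'|^{-1}$. For \eqref{eq:weight}, let $M=1+\sup c^2$ and $\tilde c=(M-c^2)^{1/2}$. The coefficient $c(x)c(y)+\tilde c(x)\tilde c(y)-M$ vanishes on the diagonal. Hence
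\[
 \|K(c\theta n)\|_\sigma^2+\|K(\tilde c\theta n)\|_\sigma^2=MD+O(E). \qedhere
\]
\end{proof}

\section{The corrected interface and its shear layer}\label{sec:interface}

For a smooth graph $h$, let $\M_\sigma(h)$ be the trace of $KF[h]\cdot N$ on $\Gamma$. With $\psi=G_\sigma*(\chi[h]-\chi[0])$, we have $KF[h]=(\Delta\psi)e_3-\nabla\partial_3\psi$. Therefore
\[
 KF[h]\cdot N=\sum_{i=1}^2(\partial_i+\partial_ih\,\partial_3)\partial_i\psi .
\]
The operators in parentheses are tangential to $\Gamma$, and $\partial_i\chi[h]=\partial_ih\,\delta(\varphi)$ for $i=1,2$. Thus $\M_\sigma$ is given by \eqref{eq:contour} with $G_\sigma$ in place of $G_0$.

\begin{lemma}[Approximate Brinkman interface]\label{lem:interface}
There are smooth functions $h_1,h_2,h_3$ on $[0,T]\times\T$, vanishing at $t=0$ and satisfying \eqref{eq:h1}, such that $h=\sum_{j=0}^3\sigma^jh_j$ obeys
\begin{equation}\label{eq:residual}
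 \|\partial_th-\M_\sigma(h)\|_{L^\infty((0,T)\times\T)}\lesssim\sigma^4 .
\end{equation}
\end{lemma}

\begin{proof}
We use polar coordinates $x'-y'=\lambda\omega$. The function
\[
 \Lambda(x',\lambda,\omega)=\bigl(1+\lambda^{-2}|h(x')-h(x'-\lambda\omega)|^2\bigr)^{1/2}\ge1
\]
is smooth up to $\lambda=0$ and has bounded derivatives. The singular part of the kernel of $\M_0$ becomes $(4\pi\Lambda)^{-1}\dd\lambda\dd\omega$. Hence $\M_0(h)$ depends smoothly on any parameters on which $h$ depends smoothly. Unfolding the periodization of $Y$ gives
\[
 \M_\sigma(h)=\M_0(h)-\frac\sigma{4\pi}\Div\int_{S^1}\int_0^\infty
 \frac{e^{-s\Lambda}}{\Lambda}\,\nabla h(x'-\sigma s\omega)\dd s\dd\omega,
 \qquad \Lambda=\Lambda(x',\sigma s,\omega).
\]
The double integral is smooth in $\sigma\in[0,1]$. At $\sigma=0$ it equals
\[
 \nabla h\int_{S^1}\frac{\dd\omega}{1+(\omega\cdot\nabla h)^2}=2\pi\frac{\nabla h}{|N|}.
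\]
Thus, for any smooth $h_1,h_2,h_3$, the residual $\partial_th-\M_\sigma(h)$ is smooth in $(t,x',\sigma)$ and vanishes at $\sigma=0$. For $1\le j\le3$, its Taylor coefficient of order $j$ in $\sigma$ is $\partial_th_j-\mathcal Lh_j-f_j$. Here $f_j$ is smooth and depends only on $h_0,\dots,h_{j-1}$, and $f_1$ is the source in \eqref{eq:h1}.

It remains to solve $\partial_tf=\mathcal Lf+f_j$ with $f(0)=0$. Let $\mathcal S$ and $\mathcal R$ be the operators on $\T$ whose kernels are $G_0$ and $\mathrm{p.v.}\,\partial_3G_0$, evaluated at $(x'-y',h_0(x')-h_0(y'))$. Then
\[
 \mathcal Lf=\Div\bigl[\mathcal S\nabla f-\mathcal R(f\nabla h_0)+f\,\mathcal R\nabla h_0\bigr].
\]
Layer operators on a smooth surface are classical pseudodifferential operators \cite{HW}. Put
\[
 N_0=(-\nabla h_0,1),\qquad |\eta|_0^2=|\eta|^2-|N_0|^{-2}(\eta\cdot\nabla h_0)^2 .
\]
The leading kernel of $\mathcal S$ is $(4\pi)^{-1}(|\xi'|^2+(\xi'\cdot\nabla h_0)^2)^{-1/2}$, with symbol $(2|N_0||\eta|_0)^{-1}$. The leading kernel of $\mathcal R$ is obtained from it by applying $|N_0|^{-2}\nabla h_0\cdot\nabla_{\xi'}$. Hence $\mathcal L$ has order one and principal symbol
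\[
 -\frac{|\eta|_0}{2|N_0|}+i\eta\cdot\mathcal R\nabla h_0 .
\]
The real part is negative. By G\aa rding's inequality, $\ip{\mathcal Lf}f_{H^s}\le C_s\|f\|_{H^s}^2$ for every $s$. The energy method \cite[Section~23.1]{Hormander} now gives a unique smooth solution on $[0,T]$. We determine $h_1,h_2,h_3$ successively, and Taylor's formula yields \eqref{eq:residual}.
\end{proof}

From now on, $h$ is the function of Lemma~\ref{lem:interface}, the notation \eqref{eq:frame} refers to $h(t)$, and
\[
 w=KF[h].
\]
All derivatives of $h$ are bounded uniformly in $\sigma$.

\begin{lemma}[The shear layer]\label{lem:shear}
Uniformly on $[0,T]$, we have $\|w\|_\infty\lesssim1$, $\|\nabla w\|_\sigma\lesssim\sigma^{-1/2}$ and
\begin{gather}
 \nabla w=\frac1{2\sigma}\exp\Bigl(-\frac{|\varphi|}{\sigma|N|}\Bigr)\,b\otimes n+O(1),\label{eq:shear}\\
 |\partial_t\varphi+w\cdot N|\lesssim|\varphi|+\sigma^4.\label{eq:normal}
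\end{gather}
\end{lemma}

\begin{proof}
The pressure of the Darcy field $u^{\rm D}=\mathbb PF[h]$ is a hydrostatic term plus a single-layer potential with smooth density on $\Gamma$. Hence $u^{\rm D}$ is smooth up to $\Gamma$ from each side, with uniformly bounded derivatives. Its normal component is continuous, and so is the tangential gradient of the pressure. Its upper trace minus its lower trace is therefore $b$. Thus
\[
 \nabla u^{\rm D}=b\otimes n\dd S_\Gamma+O_{L^\infty}(1).
\]
After lifting to $\R^3$, we have $w=\sigma^{-2}Y*u^{\rm D}$, and $\sigma^{-2}Y$ is a probability density. Consequently $w$ is bounded and
\[
 \nabla w(x)=\sigma^{-2}\int_{\R^2}Y\bigl(x'-y',x_3-h(y')\bigr)(b\otimes N)(y')\dd y'+O(1).
\]
Replace $h(y')$ by its first-order Taylor polynomial at $x'$, and replace $(b\otimes N)(y')$ by $(b\otimes N)(x')$. With $s=|x'-y'|$, the integrand changes by at most
\[
 C(s^2\cdot s^{-2}+s\cdot s^{-1})e^{-s/2\sigma},
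\]
so the error is $O(1)$. The integral of $\sigma^{-2}Y(x-\cdot)$ over a plane at distance $d$ from $x$ is $(2\sigma)^{-1}e^{-d/\sigma}$. Here $d=|\varphi|/|N|$, which proves \eqref{eq:shear}.

Since $N\cdot b=0$, formula \eqref{eq:shear} gives $\partial_3(\partial_t\varphi+w\cdot N)=O(1)$. Together with \eqref{eq:residual}, this proves \eqref{eq:normal}. Finally, $\partial_iF[h]$ is a measure with bounded density on $\Gamma\cup\{x_3=0\}$. By \eqref{eq:emb},
\[
 |\ip{\partial_iF[h]}\phi|\lesssim\|\phi\|_{2,\infty}\lesssim\sigma^{-1/2}\|\phi\|_\sigma,
\]
and the bound for $\partial_iw=K\partial_iF[h]$ follows.
\end{proof}

\section{Correctors and the Stokes lifting}\label{sec:lift}

\subsection{Comparison with the Brinkman operator}

Define the Stokes lifting $S_\eps F\in\Ve$ by
\[
 \sigma^2\ip{\nabla S_\eps F}{\nabla\phi}=\ip F\phi\qquad(\phi\in\Ve).
\]
We need to approximate it for discontinuous forces, with an error of order $\tau$ up to logarithms.

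\begin{proposition}[Corrector estimate]\label{prop:corrector}
For $F\in L^2(\OO;\R^3)$ there are $Z,R\in\V$, depending linearly on $F$, such that $S_\eps F=KF-Z+R$ and
\begin{gather}
 \|Z\|_2+\|R\|_\sigma\lesssim\tau L\|F\|_2,\label{eq:ZR}\\
 \|Z\|_\infty\lesssim L\|KF\|_\infty,\qquad
 \|Z\|_{2,\infty}\lesssim\tau L^{3/2}\|KF\|_\infty,\label{eq:Zinf}\\
 \int|\nabla Z||\phi|\lesssim\|F\|_2\|\phi\|_\sigma\qquad(\phi\in H^1(\OO)).\label{eq:Zgrad}
\end{gather}
\end{proposition}

\begin{proof}
Let $W=KF$, and let $c_k$ be the mean of $W$ over $Q_k$. Let $\pi_k$ be the uniform probability measure on $\partial B_k$. Define
\[
 \nu_k=\eps^3\pi_k-\mathbf 1_{Q_k}\dd x,\qquad Z=K\sum_kc_k\nu_k .
\]
The sum converges in $H^{-1}$ because $(c_k)\in\ell^2$.

We first bound $Z$ pointwise. Let $x\in Q_k$. Each $\nu_j$ has zero mass and zero first moments. If $|j-k|\ge3$, Taylor's formula, \eqref{eq:kernel} and \eqref{eq:scales} give
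\[
 |\Kk*\nu_j(x)|+\eps|\nabla\Kk*\nu_j(x)|\lesssim\tau\,|j-k|^{-3}e^{-\eps|j-k|}.
\]
For $|j-k|<3$, every contribution except that of $\eps^3\pi_k$ is $O(\eps^2\sigma^{-2})=O(\tau)$ by \eqref{eq:kernel}. The same bound holds for $\eps$ times its gradient. By \eqref{eq:stokeslet}, the remaining contribution is $\mathsf V_k=6\pi a\,\Phi*\pi_k$, up to an error of the same type. This is Stokes' solution for a translating ball. It equals $I$ on $B_k$ and satisfies
\[
 |\mathsf V_k|+\varrho|\nabla\mathsf V_k|\lesssim a/\varrho,\qquad \varrho=\max\{a,|x-x_k|\}.
\]
Hence, on $Q_k$,
\begin{equation}\label{eq:Zlocal}
 Z=\mathsf V_kc_k+Z_k,\qquad |Z_k|+\eps|\nabla Z_k|\lesssim\tau\gamma_k,\qquad
 \gamma_k=\sum_j\frac{e^{-\eps|j-k|}}{(1+|j-k|)^3}|c_j| .
\end{equation}
In particular, $|Z|+\varrho|\nabla Z|\lesssim\gamma_ka/\varrho$. Young's inequality gives
\[
 \sup_k\gamma_k\lesssim L\|W\|_\infty,\qquad \eps^3\sum_k\gamma_k^2\lesssim L^2\|F\|_2^2 .
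\]
The bounds for $\|Z\|_2$ and $\|Z\|_\infty$ follow. So does the bound for $\|Z\|_{2,\infty}$, because $a/\max\{a,\operatorname{dist}(x',\eps\mathbb Z^2)\}$ has $L^2(\T)$ norm $O(\tau L^{1/2})$. Next,
\[
 \|\varrho^{-2}\|_{L^{6/5}(Q_k)}\lesssim\eps^{1/2},\qquad
 \|\phi\|_{L^6(Q_k)}\lesssim\eps^{-1}\|\phi\|_{L^2(Q_k)}+\|\nabla\phi\|_{L^2(Q_k)} .
\]
Summation gives $\int|\nabla Z||\phi|\lesssim a\eps^{-2}L\|F\|_2\|\phi\|_\sigma$. Since $a\eps^{-2}L\lesssim\eps\sigma^{-2}L\lesssim1$, this proves \eqref{eq:Zgrad}.

We next remove the values of $W-Z$ on the holes. On $B_k$ this field equals $W-c_k-Z_k$. Apply the scaled embedding $H^2\subset L^\infty$ on $Q_k$ to $W$ minus the affine function with the same mean and mean gradient. This gives
\[
 \sup_{B_k}|W-c_k|\lesssim\eps^{1/2}\|\nabla^2W\|_{L^2(Q_k)}+a\eps^{-3/2}\|\nabla W\|_{L^2(Q_k)} .
\]
The embedding $H^1\subset L^6$ gives
\[
 \|\nabla W\|_{L^2(B_k)}\lesssim\tau\|\nabla W\|_{L^2(Q_k)}+a\|\nabla^2W\|_{L^2(Q_k)} .
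\]
Using \eqref{eq:K}, \eqref{eq:Zlocal}, $6\pi\sigma^2a=\eps^3$ and $a\le\tau\sigma$, we obtain
\[
 \sigma^2\sum_k\Bigl(\|\nabla(W-Z)\|_{L^2(B_k)}^2+a^{-2}\|W-Z\|_{L^2(B_k)}^2\Bigr)\lesssim\tau^2L^2\|F\|_2^2 .
\]
Extend $W-Z$ from each $B_k$ to a solenoidal field in $H^1_0(B(x_k,2a))$, by rescaling a fixed extension operator and the Bogovski\u\i{} operator of an annulus. The sum $R_0$ of these extensions satisfies $\|R_0\|_\sigma\lesssim\tau L\|F\|_2$, and $W-Z-R_0\in\Ve$.

Finally, every $\phi\in\Ve$ vanishes on the supports of the $\pi_k$. The equations for $W$ and $Z$ therefore give
\[
 \sigma^2\ip{\nabla(W-Z)}{\nabla\phi}=\ip F\phi+\ip Z\phi-\sum_k\int_{Q_k}(W-c_k)\cdot\phi .
\]
We may subtract from $\phi$ its mean on each cell, so the last sum is at most
\[
 C\eps^2\|\nabla W\|_2\|\nabla\phi\|_2\lesssim\tau\|F\|_2\|\phi\|_\sigma .
\]
Take $\phi=S_\eps F-(W-Z-R_0)$ and use \eqref{eq:poincare}. This yields $\|\phi\|_\sigma\lesssim\tau L\|F\|_2$. The field $R=\phi-R_0$ has the required properties.
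\end{proof}

\subsection{Inertia and the initial layer}

Let $(\chi_\eps,u_\eps)$ be a finite-energy weak solution with data \eqref{eq:data}. Set
\[
 \theta=\chi_\eps-\chi[h],\qquad v=-K(\theta e_3).
\]
Then $KF_\eps=w+v$, $|\theta|\le1$ and $\theta\varphi\ge0$. We define $E(t)$ and $D(t)$ by \eqref{eq:ED}. Whenever $E\le\sigma^6$, Lemma~\ref{lem:layer} and \eqref{eq:kernel} give
\begin{equation}\label{eq:v}
 \|\theta\|_p\lesssim\sigma^{3/p}\quad(1\le p<\infty),\qquad \|v\|_\sigma\lesssim\sigma^{3/2},\qquad
 \|v\|_\infty\lesssim1,\qquad \|\nabla v\|_\infty\lesssim\sigma^{-1/2}.
\end{equation}

\begin{proposition}[Decomposition of the microscopic velocity]\label{prop:inertia}
Assume that $E\le\sigma^6$ on $[0,T']\subset[0,T]$. Then $u_\eps=w+v+r_1+r_2$ on this interval, where $r_1,r_2\in L^2(0,T';\V)$ and
\begin{gather}
 \Bigl(\int_0^{T'}\|r_1\|_{2,\infty}\dd t\Bigr)^2+\int_0^{T'}\|r_2\|_\sigma^2\dd t\lesssim(\sigma^7+\tau^2)L^3,\label{eq:r}\\
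 \int_0^{T'}\bigl(\|r_1\|_2^2+\|u_\eps-S_\eps F_\eps\|_\sigma^2\bigr)\dd t\lesssim\sigma^4 .\label{eq:r2}
\end{gather}
The constants are independent of $T'$.
\end{proposition}

\begin{proof}
Put $W=KF_\eps$ and $U=S_\eps F_\eps=W-Z+R$. By \eqref{eq:v} and Lemma~\ref{lem:shear},
\[
 \|F_\eps\|_2+\|W\|_\infty+\|U\|_\sigma\lesssim1,\qquad \|\nabla W\|_2\lesssim\sigma^{-1/2}.
\]
The transport equation gives $\partial_tF_\eps\in L^2(0,T';H^{-1})$, so $U\in H^1(0,T';\Ve)$.

We absorb the initial mismatch by a solution $z$ of
\begin{equation}\label{eq:z}
 \sigma^4\ip{\rho_\eps\partial_tz}\phi+\sigma^2\ip{\nabla z}{\nabla\phi}=0\quad(\phi\in\Ve),\qquad z(0)=u_\eps^0-U(0).
\end{equation}
For Galerkin approximations, the tests $\partial_tz$ and $z$, together with \eqref{eq:poincare}, give
\[
 \frac{\mathrm d}{\mathrm dt}\sigma^2\|\nabla z\|_2^2\le-2\rho_*\sigma^4\|\partial_tz\|_2^2,\qquad
 \sigma\|\nabla z\|_2\lesssim\sigma^4\|\partial_tz\|_2 .
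\]
No regularity of $\rho_\eps$ is used here. In the limit, we obtain $z\in C([0,T'];\Ve)\cap H^1(0,T';L^2)$ with
\begin{equation}\label{eq:zdecay}
 \|z(t)\|_\sigma\lesssim e^{-ct/\sigma^4}
\end{equation}
for some $c>0$.

Let $s=u_\eps-U-z$, so that $s(0)=0$. We test the momentum equation with $U+z$ and the transport equation with $|U+z|^2/2$, and combine the results with \eqref{eq:energy}. At fixed $\eps$, these tests are admissible by the density argument of \cite[Lemmas~4.1 and 4.2]{PW}. That argument applies after truncation in $x_3$, which is possible because fields in $\Ve$ have zero vertical flux. The definitions of $U$ and $z$ cancel the linear terms. For almost every $t$, we are left with
\begin{equation}\label{eq:rei}
 \sigma^2\int_0^t\|\nabla s\|_2^2\le-\sigma^4\int_0^t\!\!\int\rho_\eps s\cdot\bigl(\partial_tU+u_\eps\cdot\nabla(U+z)\bigr).
\end{equation}

Write $u_\eps=(W-Z)+q$ with $q=R+z+s$. By \eqref{eq:Zinf},
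\[
 \|W-Z\|_\infty\lesssim L,\qquad \|W-Z\|_{2,\infty}\lesssim1 .
\]
For $\phi\in\Ve$, the transport equation and the divergence theorem give
\[
 \ip{\partial_tF_\eps}\phi=-\int\theta u_\eps\cdot\nabla\phi_3-\int_{\T}(\phi_3\,u_\eps\cdot N)|_\Gamma\dd x' .
\]
The first term is at most $C(L\|\theta\|_2+\|\theta\|_3\|q\|_6)\|\nabla\phi\|_2$. The second is at most $C\|u_\eps\|_{2,\infty}\|\phi\|_{2,\infty}$. From \eqref{eq:emb} and \eqref{eq:v}, we conclude that
\[
 \|\partial_tU\|_2\lesssim\sigma^{-1/2}+\sigma^{-1}\|q\|_\sigma .
\]
For the convective term, \eqref{eq:Zgrad}, \eqref{eq:emb} and $\|\nabla(U+z)\|_2\lesssim\sigma^{-1}$ give
\begin{align*}
 \int|s||W-Z||\nabla(U+z)|&\lesssim L\bigl(\sigma^{-1/2}+\sigma^{-1}\|R+z\|_\sigma\bigr)\|s\|_\sigma,\\
 \int|s||q||\nabla(U+z)|&\lesssim\sigma^{-1}\|s\|_4\|q\|_4\lesssim\sigma^{-5/2}\|s\|_\sigma\|q\|_\sigma .
\end{align*}
Thus \eqref{eq:rei} and \eqref{eq:poincare} imply
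\[
 \int_0^{T'}\|s\|_\sigma^2\lesssim\int_0^{T'}\|s\|_\sigma\Bigl(\sigma^{7/2}L+\sigma^{3/2}\bigl(\|R\|_\sigma+\|z\|_\sigma+\|s\|_\sigma\bigr)\Bigr).
\]
The last term is absorbed for small $\eps$. By \eqref{eq:ZR} and \eqref{eq:zdecay},
\[
 \int_0^{T'}\|s\|_\sigma^2\lesssim\sigma^7L^2+\tau^2 .
\]
Set $r_1=z-Z$ and $r_2=R+s$. We have $\int_0^{T'}\|z\|_{2,\infty}\lesssim\sigma^{7/2}$ and $\int_0^{T'}\|z\|_\sigma^2\lesssim\sigma^4$. Together with \eqref{eq:ZR} and \eqref{eq:Zinf}, these bounds prove \eqref{eq:r} and \eqref{eq:r2}.
\end{proof}

\section{Quantitative homogenization}\label{sec:hom}

\subsection{The modulated energy}

Subtracting the equations for $\chi_\eps$ and $\chi[h]$, we find for $\zeta\in H^1(\OO)$
\begin{equation}\label{eq:theta}
 \ip{\partial_t\theta}\zeta=\int\theta u_\eps\cdot\nabla\zeta+\int_{\T}j\,\zeta|_\Gamma\dd x',\qquad
 j=(u_\eps\cdot N)|_\Gamma-\partial_th .
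\end{equation}
In particular, $\theta\in H^1(0,T;H^{-1})$. Take $\zeta=\varphi\,\kappa(|x_3|/\lambda)$ and let $\lambda\to\infty$. This test vanishes on $\Gamma$ and has uniformly bounded first derivatives. Hence $E$ is finite and absolutely continuous, with $E(0)=\mathcal D_\eps^0$ and
\begin{equation}\label{eq:dE}
 E'=\int\theta(\partial_t\varphi+w\cdot N)+\int\theta v\cdot N+\int\theta(u_\eps-w-v)\cdot N .
\end{equation}

The second term is the critical one. We separate short and long distances by setting
\[
 \ell=\sigma^{3/2},\qquad H_\sharp=\kappa(|\xi|/\ell)H,\qquad H_\flat=H-H_\sharp .
\]
By \eqref{eq:split}, the derivatives of order $i$ of both pieces are $O(\sigma^{-2}|\xi|^{-1-i})$. With $\bar b=\frac12(b(x)+b(y))$, define
\[
 \Q_\sharp=\iint\bigl(\varphi(x)-\varphi(y)\bigr)\,\bar b\cdot\nabla H_\sharp(\xi)\,\theta\theta ,
\]
and define $\Q_\flat$ in the same way with $H_\flat$.

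\begin{lemma}[Dissipation and tangential gravity]\label{lem:diss}
If $E\le\sigma^{13/2}$, then
\begin{gather}
 \int\theta v\cdot N=-D-\Q_\sharp+O\bigl(E+\sqrt{ED}\bigr),\label{eq:diss}\\
 \|(v\cdot N)|_\Gamma\|_{L^2(\T)}\lesssim\sigma^{-1/2}\bigl(\sqrt D+\sqrt E\bigr).\label{eq:trace}
\end{gather}
\end{lemma}

\begin{proof}
We use the decomposition $-v=K(n_3\theta n)+K(\theta b)$. Since $N(x)\otimes(n_3n)(y)-n(x)\otimes n(y)$ vanishes on the diagonal, Lemma~\ref{lem:sym} gives
\[
 \ip{\theta N}{K(n_3\theta n)}=D+O(E).
\]
By \eqref{eq:split}, the kernel of $\ip{\theta N}{K(\theta b)}$ is
\begin{equation}\label{eq:Nb}
 N(x)\cdot\Kk(\xi)b(y)=\mathsf k(\xi)\,N(x)\cdot b(y)+(N(x)\cdot\xi)\,\bigl(b(y)\cdot\nabla H(\xi)\bigr)+O(1).
\end{equation}
The first term contributes $O(E)$ by Lemma~\ref{lem:sym}, because $N\cdot b=0$. The last term contributes $O(\|\theta\|_1^2)=O(E)$. For the middle term, write
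\[
 \varphi(x)-\varphi(y)=\tilde N\cdot\xi,\qquad \tilde N=\int_0^1N(y+\lambda\xi)\dd\lambda .
\]
The kernel $\xi\otimes\nabla H$ is even, and $N(x)\otimes b(y)-\tilde N\otimes\bar b$ vanishes on the diagonal. Another application of Lemma~\ref{lem:sym} yields
\[
 \int\theta v\cdot N=-D-\Q_\sharp-\Q_\flat+O(E).
\]

Since $\nabla H_\flat$ is odd, we have $\Q_\flat=2\int\theta\varphi J$, where
\[
 J(x)=\int\theta(y)\,\bar b\cdot\nabla H_\flat(x-y)\dd y .
\]
Fix $x$ and put $f(y)=H_\flat(x-y)$. The identity $(n\times b)\times n=b$ gives
\[
 n\cdot\curl(f\,n\times b)=b\cdot\nabla f+O(|f|).
\]
Also $\bar b=b(y)+O(|\xi|)$. Therefore
\[
 J(x)=-\ip{\theta n}{\curl(f\,n\times b)}+O\Bigl(\sigma^{-2}\int\frac{|\theta(y)|}{|x-y|}\dd y\Bigr).
\]
The remainder is $O(1)$ by \eqref{eq:riesz}. The curl is solenoidal, and $f$ vanishes for $|\xi|\le\ell/2$. By \eqref{eq:K}, the pairing is bounded by
\[
 C\sqrt D\,\bigl(\|f\|_{H^1}+\sigma\|f\|_{H^2}\bigr)
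 \lesssim\sqrt D\,\bigl(\sigma^{-2}\ell^{-1/2}+\sigma^{-1}\ell^{-3/2}\bigr)\lesssim\sigma^{-13/4}\sqrt D .
\]
Hence $|\Q_\flat|\lesssim E(1+\sigma^{-13/4}\sqrt D)\le E+\sqrt{ED}$. This proves \eqref{eq:diss}.

We turn to \eqref{eq:trace}. The term $K(n_3\theta n)$ is controlled by \eqref{eq:emb} and \eqref{eq:weight}. For the other term, let $x\in\Gamma$ and $|\xi|\le1/4$. Then
\[
 |N(x)\cdot b(y)|\lesssim|\xi|,\qquad |N(x)\cdot\xi|\le|\varphi(y)|+C|\xi|^2,\qquad |\varphi(y)|\lesssim|\xi| .
\]
Thus \eqref{eq:Nb} gives, for $x\in\Gamma$ and all $y$,
\[
 |N(x)\cdot\Kk(\xi)b(y)|\lesssim(\sigma+|\xi'|)^{-2}+\sigma^{-2}|\varphi(y)|^{1/2}|\xi'|^{-3/2}.
\]
By \eqref{eq:young}, the first part contributes $O(LE^{1/2})$ in $L^2(\T)$. For the second part, \eqref{eq:bathtub} gives
\[
 \int|\theta||\varphi|^{1/2}\dd y_3\le(m\mu)^{1/2}\lesssim\mu^{3/4},\qquad
 \|\mu^{3/4}\|_{L^{4/3}(\T)}=E^{3/4}.
\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $|\xi'|^{-3/2}$ maps $L^{4/3}(\T)$ to $L^2(\T)$. The second part therefore contributes at most $C\sigma^{-2}E^{3/4}\lesssim\sigma^{-1/2}E^{1/2}$.
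\end{proof}

The term $\Q_\sharp$ has no sign. Its direct bound $C\sigma^{-2}E^{5/4}$, which follows from \eqref{eq:riesz}, is not sufficient. However, \eqref{eq:shear} shows that near $\Gamma$ the vector $(\varphi(x)-\varphi(y))\bar b$ is approximately a multiple of $w(x)-w(y)$. This suggests the correction
\begin{equation}\label{eq:B}
 \B=\iint\beta(x,y)H_\sharp(\xi)\,\theta\theta,\qquad \beta(x,y)=\sigma\bigl(|N(x)|+|N(y)|\bigr).
\end{equation}

\begin{lemma}[Cancellation by the shear]\label{lem:B}
The function $\B$ is absolutely continuous, and $|\B|\lesssim\sigma^{1/2}E$. If $E\le\sigma^{13/2}$ on $[0,T']$, then almost everywhere on this interval
\begin{equation}\label{eq:dB}
 |\B'-\Q_\sharp|\lesssim E+\sqrt E\,\bigl(\sqrt D+\sigma^4+\|r_1\|_{2,\infty}+\|r_2\|_\sigma\bigr),
\end{equation}
where $r_1$ and $r_2$ are given by Proposition~\ref{prop:inertia}.
\end{lemma}

\begin{proof}
The function $\beta$ and its first derivatives in $(t,x,y)$ are $O(\sigma)$. Moreover,
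\begin{equation}\label{eq:k0}
 \begin{gathered}
 \sigma|H_\sharp|+\sigma|\xi||\nabla H_\sharp|\lesssim k_0(\xi'):=\sigma^{-1}|\xi'|^{-1}\mathbf 1_{\{|\xi'|\le\ell\}},\\
 \|k_0\|_{L^1(\T)}\lesssim\sigma^{-1}\ell=\sigma^{1/2}.
 \end{gathered}
\end{equation}
The bound for $\B$ follows from \eqref{eq:young}. Put
\[
 \Psi(x)=\int\beta(x,y)H_\sharp(x-y)\theta(y)\dd y .
\]
When $E\le\sigma^6$, estimates \eqref{eq:young} and \eqref{eq:riesz} give
\begin{equation}\label{eq:Psi}
 \|\Psi\|_{2,\infty}\lesssim\sigma^{1/2}E^{1/2},\qquad
 \|\nabla\Psi\|_\infty\lesssim\sigma^{-1}E^{1/4}\le\sigma^{1/2}.
\end{equation}
The kernel $H_\sharp$ is $|\xi|^{-1}$ times a smooth compactly supported function of $|\xi|$. Its Fourier transform therefore decays quadratically. At fixed $\eps$, the symmetric operator $\theta\mapsto\Psi$ is thus bounded from $H^{-1}$ to $H^1$, and it is continuously differentiable in time. Since $\theta\in H^1(0,T;H^{-1})$, the function $\B=\ip\theta\Psi$ is absolutely continuous. By \eqref{eq:theta},
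\begin{equation}\label{eq:dB0}
 \B'=2\int\theta u_\eps\cdot\nabla\Psi+2\int_{\T}j\,\Psi|_\Gamma\dd x'+\iint(\partial_t\beta)H_\sharp\,\theta\theta .
\end{equation}
The last term is $O(E)$ by \eqref{eq:k0}.

Consider first the contribution of $W=w+v$, which is bounded. The terms in which the gradient falls on $\beta$ are $O(E)$. Exchanging $x$ and $y$ in the remaining term gives
\[
 2\int\theta W\cdot\nabla\Psi=\iint\beta\,\bigl(W(x)-W(y)\bigr)\cdot\nabla H_\sharp(\xi)\,\theta\theta+O(E).
\]
Let $|\xi|\le\ell$. On the segment from $y$ to $x$, we have $|\varphi|\le|\varphi(x)|+C\ell$. Since $\ell\sigma^{-2}=\sigma^{-1/2}$, estimates \eqref{eq:shear} and \eqref{eq:v} show that on this segment
\[
 \nabla W=\frac{b\otimes N}{2\sigma|N|}+O\bigl(\sigma^{-1/2}+\sigma^{-2}|\varphi(x)|\bigr).
\]
We integrate along the segment and use $\beta b/(2\sigma|N|)=\bar b+O(\ell)$. This yields
\[
 \beta\bigl(W(x)-W(y)\bigr)=\bigl(\varphi(x)-\varphi(y)\bigr)\bar b
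 +O\Bigl(\sigma|\xi|\bigl(\sigma^{-1/2}+\sigma^{-2}|\varphi(x)|\bigr)\Bigr).
\]
The leading term gives exactly $\Q_\sharp$. The first error contributes $O(E)$ by \eqref{eq:k0} and \eqref{eq:young}. The second contributes at most
\[
 C\sigma^{-3}\int\theta\varphi\dd x\int_{|\xi|\le\ell}\frac{\dd\xi}{|\xi|}\lesssim\sigma^{-3}\ell^2E=E .
\]

Now let $r=r_1+r_2$. By \eqref{eq:emb},
\[
 \sigma^{1/2}\|r\|_{2,\infty}\lesssim\|r_1\|_{2,\infty}+\|r_2\|_\sigma .
\]
Lemma~\ref{lem:layer} and \eqref{eq:Psi} give
\[
 \int|\theta||r||\nabla\Psi|\lesssim\sigma^{1/2}E^{1/2}\|r\|_{2,\infty}.
\]
Finally, \eqref{eq:residual} implies $j=((v+r)\cdot N)|_\Gamma+O(\sigma^4)$. By \eqref{eq:trace} and \eqref{eq:Psi},
\[
 \Bigl|\int_{\T}j\,\Psi|_\Gamma\dd x'\Bigr|
 \lesssim\sqrt E\,\bigl(\sqrt D+\sqrt E+\sigma^{1/2}\|r\|_{2,\infty}+\sigma^4\bigr).
\]
Inserting these estimates into \eqref{eq:dB0} proves \eqref{eq:dB}.
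\end{proof}

\subsection{Stability and convergence rates}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
For small $\eps$, we have $E(0)\le A\sigma^7<\sigma^{13/2}$. Let $T'\in(0,T]$ be maximal such that $E\le\sigma^{13/2}$ on $[0,T']$. By Lemma~\ref{lem:B}, the modulated energy $\mathcal E=E+\B$ satisfies $E/2\le\mathcal E\le2E$.

We estimate the terms of \eqref{eq:dE}. By \eqref{eq:normal}, the first is $O(E+\sigma^4\sqrt E)$. The second is given by \eqref{eq:diss}. For the third, Lemma~\ref{lem:layer} gives
\[
 \Bigl|\int\theta r_1\cdot N\Bigr|\lesssim\sqrt E\,\|r_1\|_{2,\infty}.
\]
Since $r_2$ is solenoidal, \eqref{eq:K} and \eqref{eq:weight} give
\[
 \Bigl|\int\theta r_2\cdot N\Bigr|\le\|K(\theta N)\|_\sigma\|r_2\|_\sigma
 \lesssim\bigl(\sqrt D+\sqrt E\bigr)\|r_2\|_\sigma .
\]
When we add \eqref{eq:dB}, the term $\Q_\sharp$ cancels. Young's inequality then yields
\[
 \mathcal E'+\frac12D\le C\mathcal E+C\sqrt{\mathcal E}\,\bigl(\sigma^4+\|r_1\|_{2,\infty}\bigr)+C\|r_2\|_\sigma^2
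 \qquad\text{on }(0,T').
\]
By Gronwall's lemma, \eqref{eq:r} and \eqref{eq:scales},
\[
 \sup_{[0,T']}E\le C\bigl(\mathcal D_\eps^0+(\sigma^7+\tau^2)L^3\bigr)\le C\sigma^{20/3}L^3,
\]
with $C$ independent of $T'$ and of the weak solution. Since $20/3>13/2$, the right-hand side is smaller than $\frac12\sigma^{13/2}$ for small $\eps$. Continuity of $E$ forces $T'=T$, which proves \eqref{eq:stability}.

The first bound in \eqref{eq:fine} follows from $\|\theta\|_1\le2E^{1/2}$. The second follows from $u_\eps-w=v+r_1+r_2$ and from \eqref{eq:v}, \eqref{eq:r} and \eqref{eq:r2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp}]
We have $\|\chi[h]-\chi[h_0]\|_1=\|h-h_0\|_{L^1(\T)}$. Together with \eqref{eq:fine}, this proves the density expansion and the density estimate. Next,
\[
 w-u=\sigma^2\Delta w+\mathbb P\bigl(F[h]-F[h_0]\bigr).
\]
By Lemma~\ref{lem:shear}, $\sigma^2\|\Delta w\|_2\lesssim\sigma\|\nabla w\|_\sigma\lesssim\sigma^{1/2}$. Also $\|F[h]-F[h_0]\|_2\lesssim\sigma^{1/2}$. The velocity estimate now follows from \eqref{eq:fine}.

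Suppose that $h_0(0)$ is not constant. By \eqref{eq:h1},
\[
 \int_{\T}h_0\,\partial_th_1\dd x'\Big|_{t=0}
 =\frac12\int_{\T}\frac{|\nabla h_0(0)|^2}{\sqrt{1+|\nabla h_0(0)|^2}}\dd x'>0 .
\]
Hence $h_1\not\equiv0$, which gives the lower bound for the density. On a set of points $(t,x')$ of positive measure, the jump of $u$ across the graph of $h_0$ has size at least some $c>0$. The field $u$ is Lipschitz on each side, while $|\nabla w|\lesssim\sigma^{-1}$ by \eqref{eq:shear}. Choose a sufficiently small $\delta>0$, independent of $\eps$. For each such $(t,x')$, we then have $|w-u|\ge c/4$ on at least one of the two segments $0<\pm(x_3-h_0)<\delta\sigma$. Thus $\|w-u\|_{L^2((0,T)\times\OO)}\gtrsim\sigma^{1/2}$. By \eqref{eq:fine}, the same lower bound holds for $u_\eps-u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Let $P_\eps(t)=\int x_3(\chi_\eps-\chi[0])\dd x\ge0$ be the potential energy. The argument leading to \eqref{eq:dE}, applied with $h=0$, gives $P_\eps'=-\ip{F_\eps}{u_\eps}$. Fix $T>0$. For $t\ge T$, the energy inequality \eqref{eq:energy} implies
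\[
 P_\eps(t)\le P_\eps(T)+C\sigma^4+\int_0^T\bigl(\ip{F_\eps}{u_\eps}-\sigma^2\|\nabla u_\eps\|_2^2\bigr).
\]
The integrand equals $\sigma^2\ip{\nabla(S_\eps F_\eps-u_\eps)}{\nabla u_\eps}$, so the integral is $O(\sigma^2)$ by \eqref{eq:r2}. By \eqref{eq:stability} and \eqref{eq:fine}, $P_\eps(T)\to\frac12\|h_0(T)\|_{L^2(\T)}^2$. Lemma~\ref{lem:layer} with $h=0$ gives $\|\chi_\eps-\chi[0]\|_1\le2P_\eps^{1/2}$. Using Theorem~\ref{thm:main} on $[0,T]$, we conclude that
\[
 \limsup_{\eps\to0}\ \sup_{t\ge0}\|\chi_\eps(t)-\chi[h_0(t)]\|_1\le3\sup_{t\ge T}\|h_0(t)\|_{L^2(\T)} .
\]
Letting $T\to\infty$ completes the proof.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ABC} N.~D. Alikakos, P.~W. Bates and X.~Chen, Convergence of the Cahn--Hilliard equation to the Hele-Shaw model, \emph{Arch. Ration. Mech. Anal.} 128 (1994), 165--205.

\bibitem{Allaire} G.~Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes, I and II, \emph{Arch. Ration. Mech. Anal.} 113 (1990), 209--259 and 261--298.

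\bibitem{BM} L.~Ba\v nas and H.~S. Mahato, Homogenization of evolutionary Stokes--Cahn--Hilliard equations for two-phase porous media flow, \emph{Asymptot. Anal.} 105 (2017), 77--95.

\bibitem{BOP} D.~Basari\'c, F.~Oschmann and J.~Pan, Qualitative derivation of a density dependent incompressible Darcy law, arXiv:2502.14602.

\bibitem{BedM} J.~Bedrossian and N.~Masmoudi, Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 122 (2015), 195--300.

\bibitem{CCF} A.~Castro, D.~C\'ordoba and D.~Faraco, Mixing solutions for the Muskat problem, \emph{Invent. Math.} 226 (2021), 251--348.

\bibitem{CG} D.~C\'ordoba and F.~Gancedo, Contour dynamics of incompressible 3-D fluids in a porous medium with different densities, \emph{Comm. Math. Phys.} 273 (2007), 445--471.

\bibitem{FH} J.~Fischer and S.~Hensel, Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension, \emph{Arch. Ration. Mech. Anal.} 236 (2020), 967--1087.

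\bibitem{FS} C.~F\"orster and L.~Sz\'ekelyhidi Jr., Piecewise constant subsolutions for the Muskat problem, \emph{Comm. Math. Phys.} 363 (2018), 1051--1080.

\bibitem{GM} O.~V. Galtsev and A.~M. Meirmanov, The Rayleigh--Taylor instability for the Musket free boundary problem, arXiv:1110.1576.

\bibitem{HJ} R.~M. H\"ofer and J.~Jansen, Convergence rates and fluctuations for the Stokes--Brinkman equations as homogenization limit in perforated domains, \emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem{HLO} R.~M. H\"ofer, Y.~Lu and F.~Oschmann, Qualitative/quantitative homogenization of some non-Newtonian flows in perforated domains, arXiv:2406.17406.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HW} G.~C. Hsiao and W.~L. Wendland, \emph{Boundary Integral Equations}, Springer, 2008.

\bibitem{HITW} J.~K. Hunter, M.~Ifrim, D.~Tataru and T.~K. Wong, Long time solutions for a Burgers--Hilbert equation via a modified energy method, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3407--3412.

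\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{Matioc} B.-V. Matioc, Well-posedness and stability results for some periodic Muskat problems, arXiv:1804.10403.

\bibitem{Meirmanov} A.~Meirmanov, The Muskat problem for a viscoelastic filtration, \emph{Interfaces Free Bound.} 13 (2011), 463--484.

\bibitem{Muskat} M.~Muskat, Two fluid systems in porous media. The encroachment of water into an oil sand, \emph{Physics} 5 (1934), 250--264.

\bibitem{NP} H.~Q. Nguyen and B.~Pausader, A paradifferential approach for well-posedness of the Muskat problem, \emph{Arch. Ration. Mech. Anal.} 237 (2020), 35--100.

\bibitem{PW} J.~Pan and L.~Wang, Quantitative thermoviscous Darcy limits in periodic and bounded domains, arXiv:2610.09528.

\bibitem{Shatah} J.~Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

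\bibitem{Tartar} L.~Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E.~S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Lecture Notes in Physics 127, Springer, 1980.

\end{thebibliography}
}
\end{document}
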